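\documentclass[12pt,leqno]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Limit Cycles of Bregman Projections:\\ Geometry and Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
When a linear system has no solution, the method of cyclic orthogonal
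projections still settles on a limit cycle. Its entropic relatives, the MART
algorithm of tomography and the iterative proportional fitting procedure of
statistics, are observed to do the same. C.~Byrne asked for a proof in the
case of MART.

We determine all smooth Legendre functions for which cyclic Bregman
projections approach a limit cycle whenever they have a cluster point inside
the domain. They are exactly the functions whose graph lies on a quadric; the
model cases correspond to Euclidean, spherical, and hyperbolic geometry. For
every other function, some finite family of hyperplanes makes the iteration
chaotic.

We also answer Byrne's question in the negative: for an explicit system of
nine equations, MART approaches no limit cycle from almost every starting
point. Iterative proportional fitting can fail to approach a limit cycle as
well, already for three positive, pairwise compatible margins and the uniform
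starting table.
\end{abstract}

{\small\noindent
\textbf{2020 Mathematics Subject Classification:}
Primary 47J25, 90C25; Secondary 37E05, 47H09, 62H17, 65K05.}

\section{Introduction}

Our setting is the Euclidean space
\begin{equation}
\boxed{\;X=\RR^n,\quad n\geq 2,\quad\text{with inner product }\scal{\cdot}{\cdot}.\;}
\end{equation}
Suppose that closed convex sets $C_1,\ldots,C_m$, with orthogonal projections
$P_1,\ldots,P_m$, have no common point. One may then iterate the average of
the projections, whose fixed points are the \textbf{least squares solutions},
or the composition
\begin{equation}\label{e:T}
T=P_m\circ\cdots\circ P_1 .
\end{equation}
An orbit of $T$ converges as soon as it has a cluster point. This always
happens if the sets are hyperplanes \cite{Tanabe} or if one of them is bounded
\cite{GPR}. The intermediate iterates then approach a \textbf{limit cycle}
of $m$ points.

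Byrne \cite{Byrne08} asked how these two kinds of generalized solutions are
related. His question prompted the work of Wang and Bauschke \cite{WB} and of
Bauschke, Wang, and Wylie \cite{BWW}, which is our point of departure. It has
since been shown that cycles admit no variational characterization when
$m\geq3$ \cite{BCC} and need not converge under vanishing relaxation
\cite{CRW}, and their difference vectors have been described \cite{ABRW}.
Cycles owe their interest to the fact that the iteration finds them.

Many sequential methods replace the orthogonal projections in \eqref{e:T} by
\textbf{Bregman projections} \cite{Bregman}. For consistent problems, these
methods have a well developed convergence theory \cite{BB97,Bregman,Csiszar}.
For inconsistent problems, even the existence of a limit cycle has been
unclear. Byrne \cite{Byrne08,Byrne14} points out that a limit cycle is always
observed for the multiplicative algebraic reconstruction technique
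(\textbf{MART}) of \cite{GBH}, and he poses its existence as an open question.
The same issue arises for \textbf{iterative proportional fitting} (IPF)
\cite{DS} with inconsistent margins; see \cite{Vomlel}. Gietl and Reffel
\cite{GR} proved that IPF has a limit cycle for the row and column sums of a
matrix (see also \cite{BL}), and Asci and Piccioni \cite{AP} did so for a
family of $2\times2\times2$ tables with three margins. We know of no general
theorem and of no earlier counterexample.

\emph{We set out to find all smooth Bregman distances for which the Euclidean
limit cycle theorem remains true, and to decide the question for MART and for
IPF.}

The theorem turns out to survive for a Bregman distance $D$ exactly when
\begin{equation}\label{e:rev}
D(x,y)\,D(y,z)\,D(z,x)=D(x,z)\,D(z,y)\,D(y,x)\quad\text{for all $x,y,z$.}
\end{equation}
We call such distances \textbf{reversible}. They include some non-Euclidean
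distances, and for all of them the theorem holds for arbitrary closed convex
sets. If \eqref{e:rev} fails for a single triple, then hyperplanes already
produce chaos.

Section~\ref{s:rev} treats reversible distances, and Section~\ref{s:plane}
constructs chaotic compositions in the plane. The main result,
Theorem~\ref{t:main}, follows in Section~\ref{s:main}. Section~\ref{s:alg}
contains the counterexamples for MART (Theorem~\ref{t:mart}) and IPF
(Theorem~\ref{t:ipf}); one construction is deferred to the appendix. For
convex analysis we follow \cite{Rock}. We now fix the remaining terminology.

A proper lower semicontinuous convex function is \textbf{Legendre} if it is
essentially smooth and essentially strictly convex. We call it \textbf{smooth
Legendre} if, in addition, it is of class $C^3$ with positive definite Hessian
on the interior of its domain. Our standing assumption is that
\begin{equation}
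\boxed{\;\text{$f$ is a smooth Legendre function on $X$, and $U=\inte\dom f$.}\;}
\end{equation}
The associated \textbf{Bregman distance} is
$D(x,y)=D_f(x,y)=f(x)-f(y)-\scal{\nabla f(y)}{x-y}$, where $y\in U$. In
\eqref{e:rev}, the points range over $U$.

\begin{fact}\label{f:leg}
{\rm(See \cite[Theorem~26.5]{Rock} and \cite[Section~3]{BB97}.)}
\begin{enumerate}
\item The conjugate $f^*$ is Legendre, $\nabla f\colon U\to\inte\dom f^*$ is a
bijection with inverse $\nabla f^*$, and
$D_f(x,y)=D_{f^*}(\nabla f(y),\nabla f(x))$ for $x,y\in U$.
\item Let $C$ be closed and convex with $C\cap U\neq\varnothing$, and let
$x\in U$. Then $D(\cdot,x)$ has a unique minimizer $P_Cx$ over $C$. It is the
unique point $p\in C\cap U$ such that
$\scal{\nabla f(p)-\nabla f(x)}{c-p}\geq0$ for all $c\in C$. In particular,
for $c\in C\cap U$,
\begin{equation}\label{e:pyth}
D(c,x)-D(c,p)-D(p,x)=\scal{\nabla f(p)-\nabla f(x)}{c-p}\geq0 .
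\end{equation}
\end{enumerate}
\end{fact}

From here on, ``projection'' means the Bregman projection $P_C\colon U\to U$,
and all sets onto which we project meet $U$. By the inverse function theorem,
$f^*$ is again smooth Legendre. If $C$ is an affine subspace, then $P_Cx$ is
the point $p\in C\cap U$ for which $\nabla f(p)-\nabla f(x)$ is normal to $C$;
hence $P_C$ is of class $C^2$ by the implicit function theorem.

\begin{definition}[chaotic mapping]\label{d:chaos}
A continuous mapping $T\colon U\to U$ is \textbf{chaotic} if it has both of
the following properties.
\begin{enumerate}
\item $T$ maps some arc (a homeomorphic image of an interval) into itself and
has a point of period three on it.
\item There are nonempty open sets $O_0,O_1,O_2$ with pairwise disjoint compact
closures in $U$ such that $T(O_j)\subseteq O_{j+1}$, with indices modulo $3$.
\end{enumerate}
\end{definition}

By the theorem of Li and Yorke \cite{LY}, property (i) yields periodic points
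of every period and uncountably many orbits that are not asymptotically
periodic. Property (ii) yields an open set of starting points whose orbits
stay in a compact subset of $U$ and do not converge.

\section{Reversible Distances and Limit Cycles}\label{s:rev}

We lift $U$ to $\RR^{n+2}$ by setting
\begin{equation}
\boxed{\;\hat x=(x,f(x),1)\quad\text{and}\quad e=(0,1,0).\;}
\end{equation}
The vectors $\hat x$ span $\RR^{n+2}$ because $f$ is not affine. The graph of
$f$ over $U$ \textbf{lies on a quadric} if a nonzero polynomial of degree at
most two vanishes on it. Equivalently, there is a nonzero symmetric bilinear
form $B$ on $\RR^{n+2}$ with $B(\hat x,\hat x)=0$ for all $x\in U$.

\begin{proposition}[reversibility and quadrics]\label{p:quad}
The following conditions are equivalent.
\begin{enumerate}
\item $D$ is reversible.
\item There is a function $w>0$ on $U$ with $w(y)D(x,y)=w(x)D(y,x)$ for all
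$x,y\in U$.
\item The graph of $f$ over $U$ lies on a quadric.
\end{enumerate}
In this case, $B$ and $w$ can be chosen so that
\begin{equation}\label{e:B}
B(\hat x,\hat y)=w(y)D(x,y),\qquad w(y)=B(e,\hat y),
\end{equation}
and $B$ has one positive and $n+1$ negative eigenvalues.
\end{proposition}

\begin{proof}
(i)$\Leftrightarrow$(ii): Given (i), fix $z\in U$ and put $w(z)=1$ and
$w(x)=D(x,z)/D(z,x)$ for $x\neq z$. Then \eqref{e:rev} gives (ii). For the
converse, multiply three instances of (ii).

(ii)$\Rightarrow$(iii): The kernel $K(x,y)=w(y)D(x,y)$ is symmetric, and it is
a linear function of $\hat x$ for fixed $y$. Take a basis
$\hat z_1,\ldots,\hat z_{n+2}$. If $\hat x=\sum_i\alpha_i\hat z_i$ and
$\hat y=\sum_j\beta_j\hat z_j$, then
$K(x,y)=\sum_{i,j}\alpha_i\beta_jK(z_i,z_j)$. Thus $K(x,y)=B(\hat x,\hat y)$
for a nonzero symmetric form $B$, and $B(\hat x,\hat x)=K(x,x)=0$.

(iii)$\Rightarrow$(ii): Fix $y\in U$, put $w(y)=B(e,\hat y)$, and write
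$\bar v=(v,\scal{\nabla f(y)}{v},0)$ for $v\in X$. Differentiating
$B(\hat x,\hat x)=0$ once and twice at $y$ gives
\begin{equation}\label{e:tan}
B(\hat y,\bar v)=0,\qquad B(\bar v,\bar v)=-w(y)\scal{\nabla^2f(y)v}{v}.
\end{equation}
Since $\hat x=\hat y+\overline{x-y}+D(x,y)e$, we obtain \eqref{e:B}. As
$B\neq0$, the function $w$ is not identically zero. The symmetry of $B$ gives
the identity in (ii), which forces $w$ to have a constant strict sign. After
replacing $B$ by $-B$ if necessary, $w>0$.

By \eqref{e:tan}, $B$ is negative definite on the $n$-dimensional space of
the vectors $\bar v$. The $B$-orthogonal complement of this space is a plane
containing $\hat y$. Since $B(\hat y,\hat y)=0$ while $B(\hat y,\cdot)\neq0$,
the form $B$ has one positive and one negative eigenvalue on that plane.
\end{proof}

For a reversible distance, we define the symmetric function
\begin{equation}
\boxed{\;\rho(x,y)=\frac{D(x,y)}{w(x)}=\frac{B(\hat x,\hat y)}{w(x)w(y)}.\;}
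\end{equation}

\begin{remark}[three geometries]\label{r:three}
If $f=\tfrac12\|\cdot\|^2$ and $w=1$, then $\rho(x,y)=\tfrac12\|x-y\|^2$. If
$f=\sqrt{1+\|\cdot\|^2}$ and $w=f$, then $\rho(x,y)=1-\cos\theta$, where
$\theta$ is the angle between $(x,1)$ and $(y,1)$. If
$f=-\sqrt{1-\|\cdot\|^2}$ on the unit ball and $w=-f$, then
$\rho(x,y)=\cosh d-1$, where $d$ is the hyperbolic distance in the Klein model.
\end{remark}

The next proof combines \eqref{e:pyth} with the Lorentzian form of Ptolemy's
inequality, which appears as \eqref{e:ptol}.

\begin{theorem}[nonexpansiveness]\label{t:ne}
Suppose that $D$ is reversible. Let $C$ be closed and convex, let $x,y\in U$,
and set $p=P_Cx$ and $q=P_Cy$. Then $\rho(p,q)\leq\rho(x,y)$. If
$\rho(p,q)=\rho(x,y)>0$, then $p-q$ is a positive multiple of $x-y$, and
$\scal{\nabla f(p)-\nabla f(x)}{p-q}=0$.
\end{theorem}

\begin{proof}
We may assume that $p\neq q$, so that $\beta=B(\hat p,\hat q)>0$. The form $B$
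is nondegenerate and indefinite on the span of $\hat p$ and $\hat q$. By
Proposition~\ref{p:quad}, $-B$ is therefore an inner product on the
$B$-orthogonal complement; denote its norm by $|\cdot|$. Write
\[
\hat x=a\hat p+b\hat q+x',\qquad \hat y=c\hat p+d\hat q+y',
\]
with $x'$ and $y'$ in this complement. Pairing with $\hat p$ and $\hat q$ gives
\begin{align*}
a\beta&=w(x)D(q,x), & b\beta&=w(x)D(p,x),\\
c\beta&=w(y)D(q,y), & d\beta&=w(y)D(p,y).
\end{align*}
In particular, $a,b,c,d\geq0$. Put $s=w(x)/w(p)$ and $t=w(y)/w(q)$. Since
$\beta=w(p)D(q,p)=w(q)D(p,q)$, inequality \eqref{e:pyth} yields $a\geq b+s$
and $d\geq c+t$. Hence
\begin{equation}\label{e:cs}
\sqrt{ad}\geq\sqrt{(b+s)(c+t)}\geq\sqrt{bc}+\sqrt{st}.
\end{equation}
From $B(\hat x,\hat x)=B(\hat y,\hat y)=0$ we get $|x'|^2=2ab\beta$ and
$|y'|^2=2cd\beta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:ptol}
B(\hat x,\hat y)\geq(ad+bc)\beta-|x'|\,|y'|
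=\beta\big(\sqrt{ad}-\sqrt{bc}\big)^2 .
\end{equation}
Thus $B(\hat x,\hat y)\geq\beta st$, that is, $\rho(x,y)\geq\rho(p,q)$.

Now suppose that equality holds. Equality in \eqref{e:cs} gives $a=b+s$,
$d=c+t$, and $b/s=c/t$. Consequently $|x'/s|=|y'/t|$, and equality in
\eqref{e:ptol} gives $x'/s=y'/t$. It follows that
$\hat x/s-\hat y/t=\hat p-\hat q$. The last coordinate of this identity shows
that $s=t$, and the first $n$ coordinates then show that $x-y=s(p-q)$.
Finally, $a=b+s$ means that $D(q,x)=D(q,p)+D(p,x)$. By \eqref{e:pyth}, this is
the asserted orthogonality.
\end{proof}

\begin{corollary}[limit cycles]\label{c:conv}
Suppose that $D$ is reversible, and let $T$ be a composition of finitely many
projections onto closed convex sets. Then every orbit of $T$ that has a
cluster point in $U$ converges to a fixed point of $T$.
\end{corollary}

\begin{proof}
Let $z\in U$. The function $D(z,\cdot)$ increases along rays issuing from $z$,
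because $\frac{d}{d\tau}D(z,z+\tau u)=\tau\scal{\nabla^2f(z+\tau u)u}{u}$. It
is therefore bounded away from zero outside any ball about $z$. Hence
$\rho(z,x_k)\to0$ if and only if $x_k\to z$. In particular, $T$ is continuous
by Theorem~\ref{t:ne}.

Let $z\in U$ be a cluster point of $x_k=T^kx_0$. The numbers
$\rho(x_k,x_{k+1})$ are nonincreasing, so $\rho(z,Tz)=\rho(Tz,T^2z)$. Suppose
that $v=z-Tz\neq0$, and apply the factors of $T$ one after another to the pair
$(z,Tz)$. Each step is an equality case of Theorem~\ref{t:ne}. Thus the
difference of the pair remains a positive multiple of $v$, and the value of
$\scal{\nabla f(\cdot)}{v}$ at its first member never changes. This gives
$\scal{\nabla f(z)-\nabla f(Tz)}{z-Tz}=0$, contrary to strict convexity.
Therefore $Tz=z$. Now $\rho(z,x_k)$ is nonincreasing and tends to $0$ along a
subsequence, so $x_k\to z$.
\end{proof}

\section{Chaotic Compositions in the Plane}\label{s:plane}

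In this section,
\begin{equation}
\boxed{\;\text{$n=2$, and $W$ is a nonempty open convex subset of $U$.}\;}
\end{equation}
Write $H_x(v,u)=\scal{\nabla^2f(x)v}{u}$ and $|v|_x=\sqrt{H_x(v,v)}$. For
distinct $x,y\in U$, we define the \textbf{gain}
\begin{equation}\label{e:gain}
\boxed{\;\gamma(x,y)=\frac{|v|_x}{|v|_y},\quad\text{where }
0\neq v\perp\nabla f(x)-\nabla f(y),\;}
\end{equation}
and we set $\gamma(x,x)=1$. Clearly $\gamma(y,x)=1/\gamma(x,y)$. We shall see
that $\gamma(x,y)$ is the factor by which a projection from $x$ to $y$
stretches the direction $v$. Everything depends on whether these factors
cancel around triangles.

\begin{lemma}[rigidity]\label{l:rigid}
If $\gamma(x,y)\gamma(y,z)\gamma(z,x)=1$ for all $x,y,z\in W$, then the graph
of $f$ over $W$ lies on a quadric.
\end{lemma}

\begin{proof}
Fix $o\in W$. For $x\in W$, consider the plane
$\Pi_x=\{(v,\scal{\nabla f(x)}{v})\mid v\in\RR^2\}$ in $\RR^3$, and let $Q_x$
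be the quadratic form $\gamma(o,x)^2|v|_x^2$ on $\Pi_x$. Since
$\gamma(o,y)=\gamma(o,x)\gamma(x,y)$, definition \eqref{e:gain} shows that
\begin{equation}\label{e:agree}
Q_x=Q_y\quad\text{on }\Pi_x\cap\Pi_y .
\end{equation}
Choose $z_1,z_2,z_3\in W$ whose gradients are not collinear. The planes
$\Pi_{z_i}$ are the coordinate planes of a suitable basis of $\RR^3$. By
\eqref{e:agree}, the forms $Q_{z_i}$ agree on the coordinate axes, so they are
restrictions of one quadratic form $\Phi\neq0$ on $\RR^3$.

Suppose that $\nabla f(x)$ is not collinear with any two of the points
$\nabla f(z_i)$; such $x$ are dense in $W$. Then the three lines
$\Pi_x\cap\Pi_{z_i}$ are distinct. The binary quadratic form
$Q_x-\Phi|_{\Pi_x}$ vanishes on all three, so it is zero. Put
$h(x)=\Phi(x,f(x))$. The chain rule gives
\[
\scal{\nabla^2h(x)v}{v}
=2\Phi\big(v,\scal{\nabla f(x)}{v}\big)+\partial_3\Phi(x,f(x))\,|v|_x^2 .
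\]
Hence $\nabla^2h=\mu\nabla^2f$ on a dense subset of $W$, where
$\mu=\tfrac12\operatorname{tr}\big((\nabla^2f)^{-1}\nabla^2h\big)$ is of class
$C^1$. By continuity, this identity holds on all of $W$. Differentiating it
and using the symmetry of third derivatives, we obtain
$(\partial_u\mu)H_x(v,\cdot)=(\partial_v\mu)H_x(u,\cdot)$ for all $u$ and $v$.
Taking $u$ and $v$ linearly independent shows that $\mu$ is constant.
Therefore $\Phi(x,f(x))-\mu f(x)$ is affine on $W$, which is the equation of a
quadric.
\end{proof}

\begin{lemma}[expansion]\label{l:expand}
Suppose that the graph of $f$ over $W$ does not lie on a quadric. Let $x\in W$
and $|v|_x=1$. Then there is a composition $S$ of projections onto lines
meeting $W$, the last of which is $x+\RR v$, such that $Sx=x$ and
$S'(x)v=\lambda v$ with $\lambda\geq2$.
\end{lemma}

\begin{proof}
We consider pairs $(y,u)$ with $y\in W$ and $|u|_y=1$. Say that $(y,u)$
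\emph{leads to} $(y',u')$ \emph{with multiplier} $\lambda$ if some composition
of projections onto lines meeting $W$, ending with $y'+\RR u'$, maps $y$ to
$y'$, and its derivative at $y$ maps $u$ to $\lambda u'$. Multipliers multiply
under concatenation.

Suppose that $u'\perp\nabla f(y)-\nabla f(y')$. The projection $P$ onto
$y'+\RR u'$ satisfies $\scal{\nabla f(Pz)}{u'}=\scal{\nabla f(z)}{u'}$ for all
$z\in U$, and $Py=y'$. Differentiation at $z=y$ shows that $(y,u)$ leads to
$(y',u')$ with multiplier $H_y(u,u')$. We use two special cases.

First, let $y'=y$, and let $\theta$ be the angle between $u$ and $u'$ with
respect to $H_y$. Turning in $N$ equal steps gives the multiplier
$\cos^N(\theta/N)$, which tends to $1$. Second, if $y'\neq y$ and
$0\neq a\perp\nabla f(y)-\nabla f(y')$, then $(y,a/|a|_y)$ leads to
$(y',a/|a|_{y'})$ with multiplier $\gamma(y,y')$. Together, these cases show
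that any $(y,u)$ leads to any $(y',u')$ with multipliers arbitrarily close to
$\gamma(y,y')$.

By Lemma~\ref{l:rigid}, the product of the gains around some triangle in $W$
differs from $1$. In one of the two orientations, it exceeds $1$. Hence some
pair leads to itself with a multiplier greater than $1$. Go from $(x,v)$ to
this pair, run through the loop sufficiently often, and return to $(x,v)$.
\end{proof}

We now combine this expansion with a projection that folds a line.

\begin{proposition}[chaos in the plane]\label{p:plane}
Suppose that the graph of $f$ over $W$ does not lie on a quadric. Then some
composition $T$ of projections onto lines meeting $W$ is chaotic. The sets in
Definition~\ref{d:chaos} can be chosen so that
$T(\overline{O_j})\subseteq O_{j+1}$.
\end{proposition}

\begin{proof}
Since $f$ is not quadratic on $W$, there is $x\in W$ with $f'''(x)\neq0$. The
cubic form $v\mapsto f'''(x)(v,v,v)$ is odd and nonzero, so it is not constant
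on the ellipse $|v|_x=1$. Differentiating along this ellipse, we find
$H_x$-orthonormal vectors $v$ and $u$ such that
\[
\kappa=-f'''(x)(v,v,u)>0 .
\]
We identify the line $L=x+\RR v$ with $\RR$ via $t\mapsto x+tv$. For small
$\varepsilon$, let $F_\varepsilon$ project successively onto the three lines
\[
x+\RR u,\qquad x+\varepsilon v+\RR(u+v),\qquad L .
\]

\texttt{Claim~1:}
$F_\varepsilon(t)=\tfrac12\varepsilon-\tfrac14\kappa t^2+o(|\varepsilon|+t^2)$
as $(\varepsilon,t)\to0$.

Denote the first two images of $x+tv$ by $x+su$ and $x+\varepsilon v+r(u+v)$.
By the implicit function theorem, $s$, $r$, and $F_\varepsilon(t)$ are $C^2$
functions of $(\varepsilon,t)$ that vanish at the origin. Each projection
preserves the derivative of $f$ in the direction of its line. We have
\begin{align*}
\scal{\nabla f(x+tv)-\nabla f(x)}{u}&=-\tfrac12\kappa t^2+o(t^2),\\
\scal{\nabla f(x+su)-\nabla f(x)}{u}&=s+o(s),
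\end{align*}
so $s=-\tfrac12\kappa t^2+o(t^2)$. Linearizing the other two conditions gives
$\varepsilon+2r=s$ and $F_\varepsilon(t)=\varepsilon+r$, up to errors
$o(|\varepsilon|+|s|)$. This proves Claim~1.

Let $S$ and $\lambda$ be given by Lemma~\ref{l:expand} for the pair $(x,v)$.

\texttt{Claim~2:} $S^k(\lambda^{-k}r)=r+O(r^2)$ as $r\to0$, uniformly in $k$.

As $S$ is of class $C^2$, there are $C,t_0>0$ with $|S(t)-\lambda t|\leq Ct^2$
for $|t|\leq t_0$. Put $r_j=\lambda^{k-j}S^j(\lambda^{-k}r)$ for
$0\leq j\leq k$. If $j<k$ and $|r_j|\leq t_0$, then
$|r_{j+1}-r_j|\leq C\lambda^{j-k-1}r_j^2$. Moreover,
$\sum_{j<k}\lambda^{j-k-1}\leq1$. For $|r|\leq\min\{t_0/2,1/(4C)\}$, induction
on $j$ therefore gives $|r_j-r|\leq4Cr^2\leq|r|$. This proves Claim~2.

Fix $c\in\RR$, and put $\delta_k=4/(\kappa\lambda^k)$,
$\varepsilon_k=c\kappa\delta_k^2/2$, and $T_k=S^k\circ F_{\varepsilon_k}$.
Claim~1 gives
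$F_{\varepsilon_k}(\delta_k\tau)=\lambda^{-k}\delta_k(c-\tau^2+o(1))$. By
Claim~2,
\begin{equation}\label{e:limit}
\delta_k^{-1}T_k(\delta_k\tau)\to c-\tau^2
\quad\text{uniformly for bounded $\tau$.}
\end{equation}
Take $c=\nu^2$, where $\nu>1$ solves $\nu^3=\nu+1$. Then $\tau\mapsto c-\tau^2$
has the periodic orbit $0\mapsto\nu^2\mapsto-\nu\mapsto0$, which is attracting
because it contains the critical point. Hence these three points have disjoint
compact interval neighbourhoods, each of which is mapped into the interior of
the next. By \eqref{e:limit}, for $T=T_k$ with $k$ large, there are disjoint
compact intervals $J_0,J_1,J_2$ in $L\cap U$ such that $T(J_j)$ lies in the
relative interior of $J_{j+1}$.

The arc $L\cap U$ is invariant, and a fixed point of $T^3$ in $J_0$ has period
three. Finally, $T$ maps all of $U$ into $L$. Thus sufficiently small open
neighbourhoods $O_j$ of $J_j$ in the plane satisfy
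$T(\overline{O_j})\subseteq J_{j+1}\subseteq O_{j+1}$.
\end{proof}

\begin{remark}
Two devices in this section are borrowed. Turning a vector almost without loss
by many projections is familiar from the study of divergent products of
orthogonal projections; see, e.g., \cite{KP}. Rescaling a fold followed by an
expansion to the quadratic family is standard in the theory of homoclinic
tangencies \cite{PT}. Lemma~\ref{l:rigid} is in the spirit of the
Maschke--Pick--Berwald characterization of quadrics (see \cite{NS}), although
it does not rely on it.
\end{remark}

\section{The Classification}\label{s:main}

We return to arbitrary $n\geq2$. Since \eqref{e:rev} involves only three
points, the general case reduces to the plane.

\begin{theorem}[limit cycles or chaos]\label{t:main}
For a smooth Legendre function $f$ on $\RR^n$, where $n\geq2$, the following
conditions are equivalent.
\begin{enumerate}
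\item For every finite composition of projections onto closed convex sets,
each orbit with a cluster point in $U$ converges to a fixed point.
\item No finite composition of projections onto hyperplanes is chaotic.
\item $D$ is reversible.
\item The graph of $f$ over $U$ lies on a quadric.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:quad} gives (iii)$\Leftrightarrow$(iv),
Corollary~\ref{c:conv} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is
clear. It remains to construct a chaotic composition when \eqref{e:rev} fails
for some $z_1,z_2,z_3\in U$. Put $p_0=\nabla f(z_1)$, and choose a $2\times n$
matrix $E$ of rank two such that $z_1,z_2,z_3$ belong to
\[
M=\{x\in U\mid\nabla f(x)\in p_0+\ran E^{\mathsf T}\}.
\]

\texttt{Claim:} There is a smooth Legendre function $g$ on $\RR^2$ such that
$E$ maps $M$ homeomorphically onto $V=\inte\dom g$ and, for $x,y\in M$,
\begin{equation}\label{e:red}
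\nabla f(x)=p_0+E^{\mathsf T}\nabla g(Ex),\qquad D_g(Ex,Ey)=D_f(x,y).
\end{equation}
Let $h(\eta)=f^*(p_0+E^{\mathsf T}\eta)$. By the chain rule
\cite[Theorem~23.9]{Rock},
$\partial h(\eta)=E\,\partial f^*(p_0+E^{\mathsf T}\eta)$. This set is a
singleton if $p_0+E^{\mathsf T}\eta\in\inte\dom f^*$, and it is empty
otherwise. Hence $h$ is essentially smooth \cite[Theorem~26.1]{Rock}. It
inherits $C^3$ regularity and a positive definite Hessian from $f^*$, so $h$
and $g=h^*$ are smooth Legendre. The relation
$\nabla f(x)=p_0+E^{\mathsf T}\eta$ is a homeomorphism between $M$ and
$\inte\dom h$, under which $\nabla h(\eta)=Ex$. Since $D_h$ is a restriction
of $D_{f^*}$, the claim follows from Fact~\ref{f:leg}(i).

By \eqref{e:red}, $D_g$ is not reversible. Propositions~\ref{p:quad}
and~\ref{p:plane}, applied to $g$, provide lines $L_1,\ldots,L_m$ whose
$g$-projections have a chaotic composition $T_g$, with
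$T_g(\overline{O_j})\subseteq O_{j+1}$. Let $T$ be the composition of the
$f$-projections onto the hyperplanes $C_i=E^{-1}(L_i)$. If $a_i$ is normal to
$L_i$, then $P_{C_i}$ changes $\nabla f$ by a multiple of $E^{\mathsf T}a_i$.
So $P_{C_i}$ preserves $M$, and by \eqref{e:red} it corresponds there to the
$g$-projection onto $L_i$. Thus $ET=T_gE$ on $M$, and $T$ has property (i) of
Definition~\ref{d:chaos}.

Let $\pi$ be the orthogonal projection onto $\ker E$, and put
$\Psi(x)=(Ex,\pi\nabla f(x))$. By strict monotonicity of $\nabla f$, the map
$\Psi$ is injective. By invariance of domain, it is a homeomorphism of $U$
onto an open subset of $\RR^2\times\ker E$. It maps $M$ onto
$V\times\{\pi p_0\}$, and $T$ preserves its second component. If $\Theta$ is a
sufficiently small open ball about $\pi p_0$ in $\ker E$, then compactness of
$\overline{O_j}$ shows that the sets $\Psi^{-1}(O_j\times\Theta)$ have
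property (ii) of Definition~\ref{d:chaos}.
\end{proof}

\begin{corollary}[characterization of Euclidean geometry]\label{c:euclid}
Suppose that $f$ is separable, i.e., $f(x)=\sum_j\varphi_j(x_j)$, or that $U=X$
and $f(x)/\|x\|\to+\infty$ as $\|x\|\to+\infty$. Unless $f$ is quadratic, some
composition of projections onto hyperplanes is chaotic.
\end{corollary}

\begin{proof}
If no such composition exists, then $D$ is reversible. Write
$B(\hat x,\hat x)=\alpha f(x)^2+2l(x)f(x)+k(x)$, where $l$ is affine and $k$
is a polynomial of degree at most two. Then $w=\alpha f+l$. It suffices to
show that $w$ is constant, for then $\alpha=0$ and $f=-k/(2w)$.

In the second case, $\alpha\neq0$ would give $f$ at most linear growth. So
$w=l$ is a positive affine function on $X$, hence constant.

In the separable case, changing one coordinate from $x_j$ to $y_j$ multiplies
$w$ by $r_j=D_{\varphi_j}(y_j,x_j)/D_{\varphi_j}(x_j,y_j)$. If $x$ and $y$
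differ in exactly two coordinates $i$ and $j$, then $r_ir_j=D(y,x)/D(x,y)$ is
a convex combination of $r_i$ and $r_j$ with positive weights. If some
$r_i\neq1$, we can interchange values to arrange that $r_i>1$ and $r_j\geq1$.
Then $r_ir_j$ exceeds every such combination, a contradiction. Hence $w$ is
constant.
\end{proof}

\begin{remark}
Corollary~\ref{c:euclid} covers the Boltzmann--Shannon, Burg, and Fermi--Dirac
entropies. For these, and for every real-analytic $f$ with nonreversible $D$,
chaos requires only an arbitrarily small inconsistency: all the hyperplanes can
be made to meet a prescribed neighbourhood of a prescribed point $z_1\in U$.
Indeed, the first step in the proof of Proposition~\ref{p:quad} shows that
\eqref{e:rev} fails for some triple containing $z_1$. The function $g$ is then
analytic, so Proposition~\ref{p:plane} applies with any small disc $W$ about
$Ez_1$.
\end{remark}

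\section{Two Classical Algorithms}\label{s:alg}

For the rest of the paper,
\begin{equation}
\boxed{\;f(x)=\sum_j(x_j\ln x_j-x_j),\qquad U=\left]0,+\infty\right[^{\,n}.\;}
\end{equation}
The projection onto a hyperplane $\sum_{j\in I}x_j=b$ multiplies the
coordinates in $I$ by $b/\sum_{j\in I}x_j$ and leaves the others unchanged.
Theorem~\ref{t:main} does not produce hyperplanes of this special form, so
MART and IPF need constructions of their own.

Given equations $\scal{a_i}{x}=b_i$ with $0\neq a_i\in[0,1]^n$ and $b_i>0$,
MART runs cyclically through the updates
\[
x_j\leftarrow x_j\big(b_i/\scal{a_i}{x}\big)^{a_{ij}}\qquad(1\leq j\leq n).
\]
When all $a_{ij}\in\{0,1\}$, these are the projections just described.

\begin{theorem}[MART without a limit cycle]\label{t:mart}
Let $T$ be one sweep of MART through the following equations, read row by row:
\begin{equation}\label{e:system}
\begin{aligned}
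&x_2=1, &\quad& x_3=1, &\quad& x_4=1,\\
&x_1+x_2+x_3+x_4=1, && x_5=10^{-12}, && x_2+x_5=1,\\
&x_3+x_5=1, && x_4+x_5=10^{12}, && x_1+x_5=256000.
\end{aligned}
\end{equation}
\begin{enumerate}
\item $T$ is chaotic. The orbit of $x\in U$ does not converge if
$\tfrac12\leq x_1\leq2$; this includes the starting point $(1,\ldots,1)$.
\item There is a countable set $Z$ such that the orbit of $x\in U$ does not
converge in $\RR^5$ whenever $x_1\notin Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t$ be the initial value of $x_1$, and put $s=t+3$, $\varepsilon=10^{-12}$,
$r=256000$, and $q=1+\varepsilon(s+s^2+s^3)$. After five steps, the iterate is
$(t/s,1/s,1/s,1/s,\varepsilon)$. The next three steps give $1/x_5$ the values
\[
1+\frac1{\varepsilon s},\qquad 1+\frac1s+\frac1{\varepsilon s^2},\qquad
\frac q{s^3}.
\]
The last step therefore gives $x_1$ the value
\begin{equation}
R(t)=\frac{r\,tq}{s^4+tq}.
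\end{equation}
Thus $Tx=\Gamma(t)$ depends only on $t$. The second coordinate of $\Gamma(t)$
is $1/(1+\varepsilon s)$, so $\Gamma$ is a homeomorphism of
$\left]0,+\infty\right[$ onto an arc, and $T\circ\Gamma=\Gamma\circ R$.

(i): We compare $R$ with $\phi(t)=rt/(t+3)^4$, a rescaled instance of Hassell's
population model \cite{Hassell}. For $0<t\leq1100$, we have $1<q<1.005$ and
$t/s^4\leq1/256$, whence $0.99<R/\phi<1.01$. Let
\[
J_0=[\tfrac12,2],\qquad J_1=[800,1100],\qquad
J_2=[1.8\cdot10^{-4},\,5.5\cdot10^{-4}].
\]
The function $\phi$ increases up to $t=1$ and decreases afterwards. Evaluating
it at $1$ and at the endpoints gives
\begin{gather*}
\phi(J_0)=[819.2,\,1000],\qquad
\phi(J_1)\subseteq[1.90\cdot10^{-4},\,4.93\cdot10^{-4}],\\
\phi(J_2)\subseteq[0.56,\,1.74].
\end{gather*}
Hence $R(J_j)\subseteq\inte J_{j+1}$, with indices modulo $3$. So $R$ has a
point of period three, and no orbit starting in $J_0$ converges. For
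Definition~\ref{d:chaos}(ii), take
$O_j=\inte J_j\times\left]1/N,N\right[^{\,4}$ with $N$ large.

(ii): Since $R(t)>t$ for small $t>0$, no orbit of $R$ tends to $0$. A
convergent orbit thus tends to a fixed point $t>0$, at which $s^4=(r-t)q$.
Since $rq\leq r+s^3$, this forces $s<23$. Then $s^4\geq r-20$ forces $s>22$. At
such a point, $4t/s>3.4$, while $tq'/q$ and $tq/s^4$ are less than $10^{-3}$.
Therefore
\[
R'(t)=\frac{tR'(t)}{R(t)}=\frac{1+tq'/q-4t/s}{1+tq/s^4}<-2 .
\]
Every positive fixed point is repelling, so a convergent orbit must hit one
after finitely many steps. The rational function $R$ is finite-to-one and has
finitely many fixed points. Hence only countably many initial values $t$ have
convergent orbits.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The example also applies if equal column sums are required. Listing the
fourth equation four times and the last one twice leaves $T$ unchanged and
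makes all column sums equal to $6$.
\item For coefficients in $\{0,1\}$, the row-action EM update
$x_j\leftarrow x_j(1-a_{ij}+a_{ij}b_i/\scal{a_i}{x})$ coincides with MART. It
therefore need not have a limit cycle either.
\item The simultaneous version of MART, which averages the updates
geometrically, converges for inconsistent systems as well \cite{Byrne93}. On
\eqref{e:system}, the average thus finds a generalized solution, whereas the
composition almost never finds a cycle.
\end{enumerate}
\end{remark}

We turn to IPF for three-way tables. The entries are partitioned into
\textbf{blocks} in three ways, and every block has a positive target. The $i$th
step of a sweep rescales each block of the $i$th partition so that its sum
equals the target. For \textbf{one-way margins}, the blocks are the slices of
the table; for \textbf{two-way margins}, they are its lines. Two-way margins
are \textbf{pairwise compatible} if any two of them induce the same margin on
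their common index.

\begin{theorem}[IPF without a limit cycle]\label{t:ipf}
In each of the following settings, there is an instance, with margins of total
mass one, in which the tables obtained after complete sweeps of IPF have at
least four cluster points.
\begin{enumerate}
\item The three one-way margins are positive, and the starting table is a
$4\times5\times4$ array of zeros and ones.
\item The three two-way margins are positive and pairwise compatible, and the
starting table is uniform.
\end{enumerate}
\end{theorem}

By (i), the theorem of Gietl and Reffel for nonnegative matrices does not
extend to three-way arrays. The proof uses the standard passage to min-plus
arithmetic (see, e.g., \cite{Litvinov}). Consider seven \textbf{cells} and the
following three partitions, in which each block $I$ carries a number $\beta_I$:
\begin{equation}\label{e:blocks}
\begin{array}{llllll}
\text{first:}&\{1,2\}\colon0,&\{3,4\}\colon0,&\{5,6\}\colon0,&\{7\}\colon2;\\
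\text{second:}&\{1\}\colon3,&\{2,3\}\colon3,&\{4\}\colon0,&\{5\}\colon9,&\{6,7\}\colon0;\\
\text{third:}&\{1,3,7\}\colon0,&\{2,5\}\colon7,&\{4\}\colon0,&\{6\}\colon11.
\end{array}
\end{equation}
For $k\equiv i\pmod 3$, define
\begin{equation}
(F_ku)_j=u_j-\min_{l\in I}u_l+\beta_I,
\end{equation}
where $I$ is the block of the $i$th partition that contains $j$. Let $u^0=0$
and $u^k=F_ku^{k-1}$. Writing $u(\xi,\eta)=(\xi,7,\xi,0,\eta,11,0)$, we find
\[
u^1=(0,0,0,0,0,0,2),\qquad u^2=(3,3,3,0,9,0,2),\qquad u^3=u(1,13).
\]
For $\xi\in\{1,3\}$ and $\eta\in\{12,13\}$, the three steps of a sweep are
\begin{equation}\label{e:sweep}
\begin{aligned}
u(\xi,8)&\mapsto(0,7-\xi,\xi,0,0,3,2)\\
&\mapsto(3,10-2\xi,3,0,9,1,0)\mapsto u(3,6+2\xi),\\
u(\xi,\eta)&\mapsto(0,7-\xi,\xi,0,\eta-11,0,2)\\
&\mapsto(3,10-2\xi,3,0,9,0,2)\mapsto u(1,6+2\xi).
\end{aligned}
\end{equation}
Thus all $u^k$ lie in $[0,13]^7$, and $u^6,u^9,u^{12},\ldots$ runs periodically
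through
\begin{equation}\label{e:four}
u(1,8),\quad u(3,8),\quad u(3,12),\quad u(1,12).
\end{equation}

Let $G$ be the bipartite incidence graph of the $7$ cells and the $13$ blocks.
In any finite covering graph of $G$, the lifted cells are again partitioned
into blocks in three ways, and each lifted block maps bijectively onto a block
of $G$. The numbers $\beta_I$, the mappings $F_k$, and the orbit $(u^k)$
therefore lift to the cover, where we keep the same notation.

\begin{lemma}[stability]\label{l:stable}
On $G$ or on a finite cover of $G$, let $(v^k)$ be a finite or infinite
sequence with $v^0=0$ and $\|v^k-F_kv^{k-1}\|_\infty\leq2^{-12}$. Then
$\|v^k-u^k\|_\infty<\tfrac12$ for all $k$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-12}$ and $e_k=\|v^k-u^k\|_\infty$. Each $F_k$ is $2$-Lipschitz,
so $e_k\leq2e_{k-1}+\delta$. Hence $e_k\leq7\delta$ for $k\leq3$, and
$e_k\leq63\delta$ implies $e_{k+j}<\tfrac12$ for $0\leq j\leq5$. It suffices
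to show that $e_k\leq63\delta$ implies $e_{k+6}\leq63\delta$ when $k$ is a
positive multiple of $3$.

Apply $F_{k+1},\ldots,F_{k+6}$ to $v^k$ without errors. The result is within
$63\delta$ of $v^{k+6}$; we show that it equals $u^{k+6}$. In \eqref{e:sweep},
the minimum over each block being fitted is attained at one cell, its
\emph{leader}, with a gap of at least $1$. Before each of the six steps, the
perturbation is less than $\tfrac12$, so the leaders are unchanged. Call a cell
\emph{exact} if its value agrees with the unperturbed orbit. After a step, each
leader is exact. Any other cell is exact if it and its leader were exact
before the step. These rules hold equally on a cover.

After the first step, cell $7$ is exact, and so is cell $6$ in the second case
of \eqref{e:sweep}. In the second step, cells $1,3,4,5$ are leaders, and cell
$7$ either is a leader (first case) or has the exact leader $6$ (second case).
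So cells $1,3,4,5,7$ are now exact. In the third step, cells $2,4,6,7$ are
leaders; afterwards all cells except possibly $5$ are exact. In the next
sweep, cells $1,2,3,4$ stay exact during the first two steps, and cells $5$
and $7$ are exact after them as before. The last step makes all cells exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ipf}]
(i): Index the three axes of the table by the blocks of the three partitions
in \eqref{e:blocks}. Each cell determines a different position. Put ones at
these seven positions and zeros elsewhere, and give the slice $I$ the target
$\varepsilon^{\beta_I}$, where $0<\varepsilon<1$. Write the nonzero entries
after $k$ steps as $\varepsilon^{v^k_j}$. A block has at most three cells, so
$\|v^k-F_kv^{k-1}\|_\infty\leq\ln3/\ln(1/\varepsilon)$. For small
$\varepsilon$, Lemma~\ref{l:stable} and \eqref{e:four} show that the tables
after complete sweeps visit four disjoint compact sets in turn. Normalizing
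the three margins multiplies all these tables by the same constant.

(ii): This is proved in the appendix.
\end{proof}

\begin{remark}[open problems]
Three questions are left open by these results.
\begin{itemize}
\item[\textbf{Q1:}] For a nonreversible distance, how few closed convex sets
suffice for chaos?
\item[\textbf{Q2:}] What is the smallest table for which
Theorem~\ref{t:ipf}(ii) holds?
\item[\textbf{Q3:}] Does Theorem~\ref{t:main} hold for all Legendre functions,
without the assumptions on the higher derivatives?
\end{itemize}
\end{remark}

\section*{Appendix}

\noindent\textbf{Proof of Theorem~\ref{t:ipf}(ii).}
Consider a table indexed by $V_1\times V_2\times V_3$. A line in direction $1$
is specified by a pair in $V_2\times V_3$, and similarly for the other
directions. The edges of a tripartite graph on $V_1,V_2,V_3$ are thus lines of
the table. Its triangles are the positions all three of whose lines are edges.

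\texttt{Step~1:} \emph{Blocks as edges and cells as triangles.}
Inspection of \eqref{e:blocks} shows that deleting from $G$ the blocks of any
one partition leaves a forest. Since free groups are residually finite, $G$ has
a finite cover $\widetilde G$ without cycles of length at most $60$. Let $V_i$
be the set of components that remain when the blocks of the $i$th partition
are deleted from $\widetilde G$. Each component covers a tree, so it is a tree
with fewer than $20$ vertices. Any three components therefore span a forest in
$\widetilde G$. Join $K\in V_i$ and $K'\in V_j$, where $i\neq j$, if they
intersect.

If $K_2\in V_2$ and $K_3\in V_3$ intersect, then their intersection is
connected. It consists of blocks of the first partition together with all
their cells, hence of exactly one such block and its cells. So the edges in
direction $1$ correspond bijectively to the blocks of the first partition of
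$\widetilde G$, and likewise for the other directions. Three pairwise
intersecting subtrees of a tree have a common vertex. For a triangle
$(K_1,K_2,K_3)$, this vertex must be a cell, and it is unique because
$\widetilde G$ has no cycle of length $4$. Thus triangles correspond
bijectively to cells, and incidence is preserved. Call these edges and
triangles \emph{old}.

\texttt{Step~2:} \emph{The margins.}
Orient all edges along $V_1\to V_2\to V_3\to V_1$. Targets for the lines are
pairwise compatible exactly when inflow equals outflow at every vertex.
Complete each old edge $I$ to a directed hexagon with four new vertices. Then
complete each of the five new edges of this hexagon to a directed triangle
with one further new vertex. Add the new vertices to the appropriate sets
$V_i$, and send the flow $\varepsilon^{\beta_I}$ around each of these six
cycles. Every new edge lies in exactly one triangle, and no old edge lies in a
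new triangle. Finally, add to all targets the line sums of the constant table
with entries $\varepsilon^{60}$. The resulting margins are positive and
pairwise compatible.

Let $N$ be the largest side length of the table. Choose $\varepsilon$ so small
that $\delta=\ln(3N)/\ln(1/\varepsilon)$ satisfies $0<3\delta\leq2^{-12}$. The
old edge $I$ and the new edges attached to it have targets between
$\varepsilon^{\beta_I}$ and $3\varepsilon^{\beta_I}$. A line that is not an
edge has target at most $\varepsilon^{59}$.

\texttt{Step~3:} \emph{The iteration.}
Start IPF from the table of ones, and call $\log_\varepsilon a$ the
\emph{exponent} of $a>0$. No entry ever exceeds $3$, so all entries and line
sums have exponents at least $-\delta$. We show by induction on the number of
steps that
\begin{itemize}
\item[(a)] the exponents of the old triangles satisfy the hypothesis of
Lemma~\ref{l:stable} on $\widetilde G$;
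\item[(b)] the exponents of all triangles lie in $[-1,23]$.
\end{itemize}
For the old triangles, (b) follows from (a) and Lemma~\ref{l:stable}.

The first step gives each triangle an exponent within $\delta$ of the relevant
$\beta_I$. Every block of the second partition contains one of the cells
$1,\ldots,6$. Before the second step, each old edge in direction $2$ therefore
contains an old triangle with exponent at most $\delta$. The exponent of its
sum is then within $2\delta$ of the least exponent of its triangles, so the
second step has error at most $3\delta$. A new triangle receives an exponent of
at most $(11+\delta)+\delta+11<23$.

Consider any later step. Every edge contains a triangle, so by (b) no edge has
so far been multiplied by more than $\varepsilon^{-24}$ in one step. Take a
position that is not a triangle but lies on an edge about to be fitted. One of
its other two lines is not an edge, and that line was fitted in one of the two
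preceding steps. The exponent at this position is therefore at least
$59-24>23$. Hence the least exponent on every edge being fitted is attained at
a triangle, and the exponent of the line sum is within $\delta$ of it. The
step thus has error at most $2\delta$ on the old triangles, and it gives each
new triangle an exponent within $2\delta$ of its $\beta_I$. This completes the
induction.

By Lemma~\ref{l:stable} and \eqref{e:four}, the tables after complete sweeps
visit four disjoint compact sets in turn. Normalizing the margins and the
starting table multiplies all these tables by the same constant.
\hfill$\blacksquare$

\end{document}
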